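\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Exc}{\mathbf E}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimal Rates for the Uniform Convergence of\\ Adversarially Robust Classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morris and Murray proved that optimal classifiers for worst-case, probabilistic and general deterministic attacks of strength $\e$ lie within Hausdorff distance $O(\e^{1/(d+2)})$ of the Bayes classifier. They conjectured the rate $O(\e)$ in all three cases. We show that the optimal rate for their general class is $\sqrt{\e\log(1/\e)}$. For worst-case attacks and smooth data we find the optimal rate for every norm; it is $\e^{2/3}$ for $\ell^\infty$. For probabilistic attacks with a radially nonincreasing kernel and threshold below $1/2$, we prove the conjectured rate for smooth data by a large-scale regularity argument.
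\end{abstract}

\section{Introduction}

Accurate neural networks can be fooled by very small changes to their inputs \cite{Sz}. The usual remedy is to train against an adversary who may move each input by a distance $\e$, either in the worst possible way \cite{Ma} or at random \cite{Ro,B+}. At the population level, this adds a nonlocal perimeter to the Bayes risk \cite{BGM}. It is then natural to ask how far the decision boundary moves.

Convergence to a Bayes classifier in $L^1$ was established in \cite{BS}. Morris and Murray \cite{MM} obtained Hausdorff convergence at the rate $\e^{1/(d+2)}$ for a broad class of attacks. Guided by the asymptotics of \cite{GM}, they conjectured the rate $\e$ \cite[Remarks 3.13 and 4.14]{MM}. Morris, Murray and Stinson \cite{MMS} recently confirmed this for worst-case attacks when the Bayes classifier is regular with respect to the adversary's norm. This paper treats general attacks, general norms and probabilistic attacks. We first describe the setting and then state the results informally.

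\subsection{Setup}

Let $d\ge2$, and let $\|\cdot\|$ be a norm on $\R^d$ with distance $\dist$ and open balls $B(x,r)$. We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure. The dilation and erosion of a set are $E^r=\{x:\dist(x,E)<r\}$ and $E^{-r}=\{x:B(x,r)\subset E\}$. A classifier is a Borel set $A$, whose points receive the label $1$. Let $f_i=w_i\rho_i$ be the density of class $i$ multiplied by its probability, and put
\[
g=f_0-f_1,\qquad A_0=\{g<0\},\qquad \Gamma=\{g=0\}.
\]
Thus $A_0$ is the Bayes classifier. We assume $\Gamma\neq\emptyset$.

\begin{assumption}
We use two levels of regularity for the data.
\begin{itemize}
\item[(D1)] $f_0,f_1$ are continuous and bounded, $g\in C^1$, and $\nabla g\ne0$ on $\Gamma$.
\item[(D2)] In addition, $f_0$, $f_1$ and $\nabla g$ are locally Lipschitz, and $f_0>0$ on $\Gamma$.
\end{itemize}
\end{assumption}

Condition (D1) follows from the hypotheses used for the rate in \cite{MM}, and is always in force. It makes $|g|$ comparable to $\dist(\cdot,\Gamma)$ on compact sets. We describe an attack by the points at which it fails.

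\begin{definition}\label{def:attack}
Fix $b>0$. An \emph{attack} with budget $\e$ assigns to each Borel set $A$ a Borel \emph{safe set} $S(A)\subset A$ such that:
\begin{itemize}
\item[(A1)] $A\subset A'$ implies $S(A)\subset S(A')$;
\item[(A2)] $S(\R^d)=\R^d$, and whether $x\in S(A)$ depends only on $A\cap B(x,\e)$;
\item[(A3)] $|A\cap B(x,\e)|\ge b\e^d$ for every $x\in S(A)$.
\end{itemize}
Writing $S_1=S(A)$, $S_0=S(A^c)$ and $G=(S_0\cup S_1)^c$, the risk of $A$ is
\begin{equation}\label{eq:J}
J(A)=1-\int_{S_0}f_0-\int_{S_1}f_1=w_1+\int_Gf_0+\int_{S_1}g .
\end{equation}
\end{definition}

This is the class of \cite{MM}, whose attack function $\phi(\cdot\,;A)$ is $\one_G$. Their complement property is built into the notation and their $\Lambda$-monotonicity is (A1). Conditions (A2) and (A3) are their Definition 4.1 and Assumption 4.4.

There are two model cases. The \emph{adversarial training problem} (ATP) has $S(A)=A^{-\e}$. The \emph{probabilistic adversarial training problem} (PATP) has
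\[
S(A)=\{x\in A:u(x)\ge1-p\},\qquad u(x)=\int\xi(z)\one_A(x+\e z)\,dz,
\]
where $p\in[0,1)$ and $\xi$ is a probability density that is bounded below on the unit ball and vanishes outside it.

Minimizers exist for (ATP) \cite{BGM}, but are not known to exist for (PATP). We therefore also consider \emph{almost minimizers}, that is, sets with $J(A)\le\inf J+\e^{d+2}$.

\begin{definition}
Let $K$ be compact. The \emph{error} $\Delta_K(A)$ is the essential supremum of $\dist(\cdot,\Gamma)$ on $K\cap(A\sd A_0)$. For (ATP), which sees null sets, we take the true supremum. Points of $(S_1\setminus A_0)\cup(S_0\cap A_0)$ are called \emph{robustly misclassified}, and $\Sigma_K(A)$ is the supremum of $\dist(\cdot,\Gamma)$ over such points in $K$. Empty suprema are zero.
\end{definition}

A bound on $\Delta_K$ is the two-sided corralling of \cite{MM}. Up to constants, null sets and an enlargement of $K$, it is the larger of the local Hausdorff distances between $A$ and $A_0$ and between their complements, as defined in \cite{MMS}.

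The labels play symmetric roles, so we usually argue on the side $\{g>0\}$ only. Constants $c,C$ may depend on $d$, the norm, the data, $K$ and the parameters of the attack, but not on $\e$ or $A$. All estimates are for sufficiently small $\e$.

\begin{remark}[Previous work for (ATP)]
For Lipschitz densities with $f_0+f_1>0$, \cite[Theorem 2.3]{MMS} gives the rate $\sqrt\e$ when $\Gamma$ is Lipschitz. It gives the rate $\e$ when $\Gamma$ carries a Lipschitz Cahn--Hoffman field for the norm. In the Euclidean case this means that $\Gamma$ is $C^{1,1}$. For $\ell^1$ and for $\ell^r$ with $r>2$, even a round sphere has no such field, so only the rate $\sqrt\e$ applies.
\end{remark}

\begin{remark}[Previous work for other attacks]
The results of \cite{MMS} concern worst-case attacks only. For (PATP) and for general attacks, the best earlier rate that we know of is $\e^{1/(d+2)}$ \cite[Corollary 4.13]{MM}.
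\end{remark}

\subsection{Informal Main Results and Discussion}

The first result needs nothing beyond the hypotheses of \cite{MM}. It disproves their conjecture for general attacks and identifies the correct rate (Theorems \ref{thm:general} and \ref{thm:horn}).

\begin{theorem*}[Informal]
Under (D1), minimizers for any attack have error $O(\sqrt{\e\log(1/\e)})$. This is optimal in every dimension $d\ge2$, even for smooth data.
\end{theorem*}

For worst-case attacks the answer depends on the convexity of the norm (Theorem \ref{thm:atp} and Proposition \ref{prop:linear}).

\begin{theorem*}[Informal]
Under (D2), the optimal rate for (ATP) is $\theta_\e^2$, where $\theta_\e^4=\e\varrho(\theta_\e)$ and $\varrho$ is the modulus of smoothness of the dual norm. For $\ell^r$ attacks this rate is
\[
\e\quad(1<r\le2),\qquad \e^{\frac{2r-2}{3r-4}}\quad(2<r<\infty),\qquad \e^{2/3}\quad(r=1,\infty).
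\]
\end{theorem*}

The last result proves the conjecture for the standard probabilistic attacks, including uniform and truncated Gaussian noise (Theorem \ref{thm:patp}).

\begin{theorem*}[Informal]
Under (D2), for a radially nonincreasing kernel that is Lipschitz on its support and for $p<1/2$, the optimal rate for (PATP) is $\e$.
\end{theorem*}

This is the most delicate of the three. When a ball is cut out of a classifier, the probabilistic perimeter produces an error term that spoils the barrier argument. We instead use a stable form of the Neyman--Pearson lemma to show that, at scales above $\e$, the decision boundary behaves like a quasi-minimizer of the Dirichlet energy. The H\"older estimate for quasi-minimizers then replaces the comparison principle.

\section{Energy Exchange Inequality}

The following is a simplified form of the energy exchange inequality of \cite{MM}.

\begin{lemma}\label{lem:cut}
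If $J(A)\le\inf J+\eta$, then for every Borel set $E$,
\begin{equation}\label{eq:cut}
\int_{E^{-\e}\setminus S_0}f_0\le\int_{S_1\cap E^\e}f_1+\eta .
\end{equation}
\end{lemma}

\begin{proof}
By (A1) and (A2), we have $S(A\setminus E)\supset S_1\setminus E^\e$ and $S(A^c\cup E)\supset S_0\cup E^{-\e}$. Insert these inclusions in $J(A)\le J(A\setminus E)+\eta$.
\end{proof}

\begin{corollary}\label{cor:safe}
Let $K'$ be the closure of $K^1$. Every minimizer satisfies $\Delta_K(A)\le\Sigma_{K'}(A)+3\e$.
\end{corollary}

\begin{proof}
Let $x\in K\setminus A_0$ with $\dist(x,\Gamma)>\Sigma_{K'}(A)+3\e$. Then $B(x,3\e)$ misses $S_1$, and $f_0\ge g>0$ on it. By \eqref{eq:cut} with $E=B(x,2\e)$, the set $B(x,\e)\setminus S_0$ is null. It contains $A\cap B(x,\e)$. For (ATP) it is open, and hence empty.
\end{proof}

\section{Optimal Rates for the Adversarial Training Problem}

In this section $A$ is a minimizer of (ATP). The sets $S_0,S_1$ are closed and at distance at least $2\e$ from each other. Our barrier is due to Morris, Murray and Stinson \cite[Lemma 5.1]{MMS}; we recall the short argument.

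\begin{lemma}\label{lem:ball}
Suppose that on $B(z,R+2\e)$ the function $f_0$ is $L$-Lipschitz and $g>2\e(L+d\|f_0\|_\infty/R)$. Then $A\cap B(z,R+\e)=\emptyset$.
\end{lemma}

\begin{proof}
Put $\lambda=R/(R+2\e)$, $Tx=z+\lambda(x-z)$ and $X=S_1\cap B(z,R+2\e)$. The map $T$ moves points of $X$ by less than $2\e$, so $TX\subset B(z,R)\setminus S_0$. By \eqref{eq:cut} with $E=B(z,R+\e)$,
\[
\int_X\lambda^df_0\circ T\le\int_{B(z,R)\setminus S_0}f_0\le\int_Xf_1 .
\]
Since $\lambda^d\ge1-2d\e/R$, we have $\lambda^df_0\circ T>f_1$ on $X$. Hence $|X|=0$. The open set $B(z,R)\setminus S_0$ is then null, so it is empty.
\end{proof}

How well such balls fit against $\Gamma$ is measured by the modulus of smoothness of the dual norm,
\[
\varrho(t)=\sup\Big\{\tfrac12\big(\|\nu+t\zeta\|_*+\|\nu-t\zeta\|_*\big)-1:\ \|\nu\|_*=\|\zeta\|_*=1\Big\}.
\]
It is continuous and nondecreasing. By \cite{Fi} and \cite[Section 1.e]{LT},
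\begin{equation}\label{eq:figiel}
\sqrt{1+t^2}-1\le\varrho(t)\le t,\qquad \frac{\varrho(t)}{t^2}\le C\frac{\varrho(s)}{s^2}\quad(0<s\le t).
\end{equation}
Let $\theta_\e$ be the smallest positive solution of $\theta^4=\e\varrho(\theta)$. Then $c\e\le\theta_\e^2\le\e^{2/3}$. Call $(\nu,v)$ a \emph{dual pair} if $\|\nu\|_*=\|v\|=\nu\cdot v=1$.

\begin{lemma}\label{lem:dual}
The supremum of $t\|y-v\|-\nu\cdot(v-y)$ over all dual pairs and all $\|y\|\le1$ lies between $\varrho(t)$ and $2\varrho(t)$.
\end{lemma}

\begin{proof}
Write $\|y-v\|=\sup_{\|\zeta\|_*=1}\zeta\cdot(y-v)$ and maximize in $y$ first. This gives the supremum of $\|\nu+t\zeta\|_*-1-t\zeta\cdot v$. That expression is nonnegative, and its average over $\pm\zeta$ is the one defining $\varrho$.
\end{proof}

\begin{theorem}\label{thm:atp}
Assume (D2). Every minimizer of (ATP) satisfies $\Delta_K(A)\le C\theta_\e^2$. If $A_0=\{|x|<1\}$ and $K=\{|x|\le2\}$, then also $\Delta_K(A)+\e\ge c\theta_\e^2$.
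\end{theorem}

\begin{proof}
Write $\theta=\theta_\e$.

\emph{Upper bound.} Let $x\in K$ with $g(x)\ge C_*\theta^2$, where $C_*$ is large. We show that $x\notin A$. Outside a fixed neighborhood of $\Gamma$, this follows from Lemma \ref{lem:ball} with a fixed radius. We may therefore assume $\|\nabla g(x)\|_*\ge a>0$.

Take a dual pair with $\nu=-\nabla g(x)/\|\nabla g(x)\|_*$. Put $R=\kappa\e/\theta^2\le C\kappa$ and $z=x-Rv$, where $\kappa$ is small. For $\|y\|\le1$ and $s=R\|y-v\|$, Taylor's formula and Lemma \ref{lem:dual} give, for every $t\ge0$,
\[
g(z+Ry)\ge g(x)+aR\,\nu\cdot(v-y)-C_1s^2\ge g(x)+ats-2aR\varrho(t)-C_1s^2 .
\]
By \eqref{eq:figiel}, we have $R\varrho(t)\le CR\varrho(\theta)(1+t^2/\theta^2)=C\kappa(\theta^2+t^2)$. Choose $t=2C_1s/a$ and fix $\kappa$ small. It follows that $g\ge g(x)-\theta^2$ on $B(z,R)$. Since $\e\le C\theta^2$ and $\e/R=\theta^2/\kappa$, Lemma \ref{lem:ball} applies when $C_*$ is large. As $\|x-z\|=R$, we get $x\notin A$.

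\emph{Lower bound.} We cut a cap off $A$. Put $t^2=C_2(\Delta_K(A)+\e)$, which tends to zero. For $C_2$ large,
\[
\{|x|<1-t^2/2\}\subset S_1\cap K\subset\{|x|<1+t^2\}.
\]
Fix a dual pair $(\nu,v)$, and let $P=\{x:x\cdot\nu>(1-t^2)|\nu|\}$ and $X=S_1\cap K\cap P$. The set $X$ lies between two spherical caps with width of order $t$ and height of order $t^2$. Hence $|X|\le Ct^{d+1}$ and $|g|\le Ct^2$ on $X$. Also, every orthogonal projection of $X$ onto a hyperplane has area at least $ct^d$.

For $\|y\|\le1$, put $w=2\e(y-v)$ and $Y=X+[0,1]w$. On each line parallel to $w$ that meets $X$, the set $Y\setminus X$ has length at least $|w|$. The set $Y\setminus P$ lies in a cylinder of radius $Ct$ and height $C|\nu\cdot w|$. Therefore
\begin{equation}\label{eq:sweep}
|(Y\cap P)\setminus X|\ge c\|w\|t^d-C|\nu\cdot w|t^{d-1}.
\end{equation}

Let $E=(P+\e v)\cap\{|x|<3/2\}$. Then $S_1\cap E^\e\subset X$. The set $(Y\cap P)+2\e v$ lies in $E^{-\e}$ and in $\{\dist(\cdot,S_1)\le2\e\}$. The level set $\{\dist(\cdot,S_1)=2\e\}$ has no density points and is thus null. So $(Y\cap P)+2\e v$ misses $S_0$ up to a null set, and \eqref{eq:cut} gives
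\[
\int_{Y\cap P}f_0(x+2\e v)\,dx\le\int_Xf_1.
\]
Since $f_0\ge c$ near $\Gamma$, we obtain
\[
c\,|(Y\cap P)\setminus X|\le\int_X\big(f_1(x)-f_0(x+2\e v)\big)\,dx\le Ct^{d+3}.
\]
With \eqref{eq:sweep}, this reads $\e\big(ct\|y-v\|-\nu\cdot(v-y)\big)\le Ct^4$. Lemma \ref{lem:dual} now yields $\e\varrho(ct)\le Ct^4$. Either $ct\ge\theta$, or \eqref{eq:figiel} gives $\theta^2=\e\varrho(\theta)/\theta^2\le C\e\varrho(ct)/t^2\le Ct^2$.
\end{proof}

\begin{remark}
The rate $O(\e)$ therefore holds for all data satisfying (D2) if and only if $\varrho(t)=O(t^2)$. Otherwise it already fails for two centered isotropic Gaussians. If the dual norm is $\ell^q$, then near zero $\varrho(t)\asymp t^{\min(q,2)}$ for $q<\infty$, and $\varrho(t)=t$ for $q=\infty$ \cite[Section 1.e]{LT}. This gives the exponents in the introduction.
\end{remark}

\section{Optimal Rates for Other Deterministic Attacks}

The slicing argument of \cite{MM} passes through $d$ dyadic scales. Iterating in steps of length $2\e$ instead gives exponential decay.

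\begin{theorem}\label{thm:general}
Assume (D1). For any attack, almost minimizers satisfy $\Sigma_K(A)\le C\sqrt{\e\log(1/\e)}$. Minimizers satisfy the same bound for $\Delta_K(A)$.
\end{theorem}

\begin{proof}
Let $R=C_*\sqrt{\e\log(1/\e)}$. Suppose that $x\in K\cap S_1\setminus A_0$ has $\dist(x,\Gamma)\ge2R$. On $B(x,R)$ we have $f_0\ge g\ge cR$ and $f_1\le(1-cR)f_0$. Put $m(r)=\int_{B(x,r)\setminus S_0}f_0$. By \eqref{eq:cut} with $E=B(x,r+\e)$,
\[
m(r)\le(1-cR)\,m(r+2\e)+\e^{d+2}\qquad(r+2\e\le R).
\]
Iterate, using $m\le1$ and (A3):
\[
cbR\,\e^d\le m(\e)\le\exp\Big(-\frac{cR^2}{4\e}\Big)+\frac{\e^{d+2}}{cR}.
\]
This is impossible for $C_*$ large and $\e$ small. The bound on $\Delta_K$ follows from Corollary \ref{cor:safe}.
\end{proof}

The logarithm is attained by a worst-case adversary who is forbidden to cross certain walls.

\begin{theorem}\label{thm:horn}
Let the norm be Euclidean. There are smooth data satisfying (D2) and a constant $b>0$ with the following property. For every small $\e$ there is an attack whose minimizers exist and all satisfy $\Delta_K(A)\ge\sqrt{\e\log(1/\e)/32}$, where $K=\{|x|\le1\}$.
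\end{theorem}

\begin{proof}
Write $x=(x',t)$. Choose smooth positive data such that $\Gamma$ is compact and, on $K$, the density $f_1$ is constant and $f_0=e^tf_1$. Put
\[
L=\sqrt{\e\log(1/\e)/32},\qquad\lambda=\frac{\e}{4L},\qquad
\mathcal H=\{|t|<L,\ |x'|<\e e^{(L-t)/\lambda}\}.
\]
The radius of the horn $\mathcal H$ lies between $\e$ and $\e^{3/4}$, and its derivative in $t$ is $O(\e^{3/4}/\lambda)=o(1)$. Partition $\R^d$ into $\mathcal H$, $A_0\setminus\mathcal H$ and $A_0^c\setminus\mathcal H$. Let $P(x)$ be the cell containing $x$, and define
\[
S(A)=\{x:P(x)\cap B(x,\e)\subset A\}.
\]
Conditions (A1) and (A2) are immediate. At scale $\e$, the horn is nearly a long cylinder of radius at least $\e$ that meets $\Gamma$ at a right angle. Hence $|P(x)\cap B(x,\e)|\ge b\e^d$ for all $x$, with $b$ independent of $\e$. This gives (A3).

The map $T(x',t)=(e^{t+L}x',\,t-\lambda(t+L))$ sends $\mathcal H$ injectively into itself. It moves points by at most $\e/2+\e^{3/4}(e^{2L}-1)<\e$. Since $\lambda=o(L)$, its Jacobian satisfies
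\[
(1-\lambda)e^{(d-1)(t+L)}>e^t=f_0(x)/f_1(Tx).
\]
For any classifier, $T$ maps $S_0\cap\mathcal H$ into $\mathcal H\setminus S_1$. Thus $\int_{S_0\cap\mathcal H}f_0\le\int_{\mathcal H\setminus S_1}f_1$, with equality only if both sets are null. By \eqref{eq:J},
\[
1-J(A)\le\int_{\mathcal H}f_1+\int_{\mathcal H^c}\max(f_0,f_1).
\]
The set $A_0\cup\mathcal H$ attains equality. So minimizers exist, and each contains almost all of $\mathcal H$.
\end{proof}

Call an attack \emph{separated} if $S_0$ and $S_1$ are always at distance at least $\gamma\e$, for a fixed $\gamma\in(0,1]$. This holds for (ATP). It also holds for (PATP) with $p<1/2$ and any kernel, because $u$ differs by at least $1-2p$ between the two sets and translation is continuous in $L^1$. Separation gives a density estimate of the kind familiar for minimal surfaces; compare \cite{CDNV}.

\begin{lemma}\label{lem:density}
Let $A$ be an almost minimizer for a separated attack, let $x\in S_1$, and let $R\ge12\e$. Suppose that $g\ge\delta\ge0$ and $f_0\ge c_0>0$ on $B(x,R)$. Then $|A\cap B(x,R)|\ge cR^d$ and $\delta R\le C\e$, where the constants also depend on $c_0$.
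\end{lemma}

\begin{proof}
Let $X=S_1\cap B(x,r)$ and $V(r)=|X|$. The set $X^{\gamma\e}$ misses $S_0$. For $0<r\le R-3\e$, inequality \eqref{eq:cut} with $E=B(x,r+2\e)$ therefore gives
\[
\delta V(r)+c_0|X^{\gamma\e}\setminus X|\le C\big(V(r+3\e)-V(r)\big)+\e^{d+2}.
\]
By the Brunn--Minkowski inequality, $|X^{\gamma\e}\setminus X|\ge(V(r)^{1/d}+c\e)^d-V(r)$. This absorbs $\e^{d+2}$. Using the convexity of $s\mapsto s^d$, we obtain
\[
V(r+3\e)^{1/d}\ge V(r)^{1/d}+c\e,\qquad V(r+3\e)\ge(1+c\delta)V(r).
\]
The first inequality gives $V(R/2)\ge cR^d$. The second then gives $(1+c\delta)^{\lfloor R/6\e\rfloor}\le C$.
\end{proof}

\begin{corollary}\label{cor:sqrt}
Assume (D1) and $f_0>0$ on $\Gamma$. For a separated attack, Theorem \ref{thm:general} holds with the bound $C\sqrt\e$.
\end{corollary}

\begin{proof}
A point $x\in K\cap S_1\setminus A_0$ is close to $\Gamma$ by Theorem \ref{thm:general}. Put $R=\dist(x,\Gamma)/2$. If $R\ge12\e$, apply Lemma \ref{lem:density} with $\delta=cR$.
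\end{proof}

We also record that neither model problem can beat the linear rate. Together with Theorem \ref{thm:atp}, this shows that $\theta_\e^2$ is optimal for every norm.

\begin{proposition}\label{prop:linear}
Consider (ATP), or (PATP) with $p<1/2$, and let $K=\{|x|\le2\}$. There are smooth data satisfying (D2), with $A_0=\{|x|<1\}$, for which every minimizer has $\Delta_K(A)\ge\e$.
\end{proposition}

\begin{proof}
Up to normalization, take $f_0=e^{-|x-3e_1|^2}$ and $g=\kappa(|x|^2-1)e^{-|x|^2}f_0$ with $\kappa$ small. Restrict $A$, $S_1$ and $G$ to $\{|x|<3/2\}$. Up to null sets, $G$ and $S_1\sd A_0$ lie within $\Delta_K(A)+\e=o(1)$ of $\Gamma$. Separation gives $|G|\ge c\e$.

Translate this part of $A$ in the direction $e_1$ and differentiate \eqref{eq:J}. This gives $\int_G\partial_1f_0+\int_{S_1}\partial_1g=0$. Since $\int_{A_0}\partial_1g=0$, we get $c\e\le C\kappa(\Delta_K(A)+\e)$, with $c,C$ independent of $\kappa$. Choose $\kappa\le c/(2C)$.
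\end{proof}

\section{The Probabilistic Adversarial Training Problem}

\begin{assumption}\label{ass:kernel}
The norm is Euclidean and $0<p<1/2$. The kernel $\xi$ is a nonincreasing function of $|z|$ that is positive and Lipschitz on the closed unit ball.
\end{assumption}

This assumption holds throughout the section. We first study nearly flat classifiers with budget $\e=1$, and then return to the data.

\subsection{Flat Classifiers}

Write $n=d-1$, $x=(x',t)$ and $H_a=\{t<a\}$. Let $D_r(x')$ be the ball in $\R^n$, and let $Z_r(x')=D_r(x')\times\R$. We omit the center when it is $0$. Define
\[
\Phi(s)=\int_{|t|<s}\xi,\qquad \tau=\Phi^{-1}(1-2p)\in(0,1).
\]
For a half-space, $G$ is a slab of width $2\tau$.

For $M\ge1$, call $A$ \emph{$M$-flat} if $H_{-M}\subset A\subset H_M$. Fix a nonnegative mollifier $\psi\in C_c^\infty(D_1)$. The \emph{excess} $e$, its local integral $\bar e$, and the \emph{height} $h$ of $A$ are
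\[
e(x')=|\{t:(x',t)\in G\}|-2\tau,\qquad \bar e(x')=\int_{D_4(x')}e,\qquad
h=\psi*\int(\one_A-\one_{H_0})(\cdot,t)\,dt .
\]
Note that $|h|\le M$. We measure the distance from $A$ to a horizontal half-space by
\[
I_A(x',a)=\int_{(A\sd H_a)\cap Z_2(x')}\min(|t-a|,1).
\]
Finally, let $W(s)=\int_0^s\min(\sigma,1)\,d\sigma$. This function is convex and satisfies $W(2s)\le4W(s)$. These two properties and Jensen's inequality along segments give the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\int_DW(|v-v_D|)\le C\int_DW(|\nabla v|)
\end{equation}
on balls $D$ of radius at most $2$, where $v_D$ is the mean of $v$.

The next lemma says that the excess behaves like a Dirichlet energy density, however irregular $A$ may be. It is proved in the Appendix.

\begin{lemma}[Rigidity]\label{lem:rigid}
If $A$ is $M$-flat, then $e\ge0$. Moreover, for every $x'$ and with $C$ independent of $M$:
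\begin{itemize}
\item[(a)] $\int_{D_1(x')}e\le CI_A(x',a)$ for every $a\in\R$;
\item[(b)] $W(|\nabla h(x')|)\le C\bar e(x')$;
\item[(c)] $I_A(x',h(x'))\le CM\bar e(x')$.
\end{itemize}
\end{lemma}

Given a bounded open set $U\subset\R^n$, call a Borel function $w\in W^{1,1}_{\rm loc}$ \emph{admissible} if $|w|\le M$ and $w=h$ outside $U$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $A$ be $M$-flat and let $w$ be admissible. There is $s\in[5,5+M]$ with the following property. If $\tilde A$ equals $\{t<w(x')\}$ over $U^s$ and equals $A$ elsewhere, then its excess satisfies
\[
\int_{U^{s+1}}\tilde e\le C\int_UW(|\nabla w|)+C\int_{U^{10M}\setminus U}\bar e .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rigid}(a), the left side is at most $C\int_{U^{s+2}}\inf_aI_{\tilde A}(x',a)\,dx'$. For $x'\in U^{s-2}$, inequality \eqref{eq:poincare} gives
\[
\inf_aI_{\tilde A}(x',a)=\inf_a\int_{D_2(x')}W(|w-a|)\le C\int_{D_2(x')}W(|\nabla w|).
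\]
For $x'\in U^{s+2}\setminus U^{s-2}$, we have $w=h$ on $D_2(x')$. Then (c) and Jensen's inequality give
\[
I_{\tilde A}(x',h(x'))\le CM\bar e(x')+C\int_{D_2}\int_0^1W(|\nabla h(x'+\sigma z')|)\,d\sigma\,dz' .
\]
Integrate in $x'$, and use (b) for the gradient terms outside $U$. The remaining term is $CM\int_{U^{s+2}\setminus U^{s-2}}\bar e$. Its average over $s\in[5,5+M]$ is at most $C\int_{U^{10M}\setminus U}\bar e$.
\end{proof}

We now prove decay of the excess by compactness, in the tradition of De Giorgi and of Avellaneda and Lin \cite{AL}. We use the following result of Giaquinta and Giusti \cite{GG}, which combines their H\"older and Caccioppoli estimates. Suppose that a scalar function $v\in H^1(D_{1/2})$ satisfies
\[
\int_{\operatorname{supp}\varphi}|\nabla v|^2\le Q\int_{\operatorname{supp}\varphi}|\nabla(v+\varphi)|^2
\]
for every $\varphi\in H^1$ with compact support in $D_{1/2}$. Then, for some $C,\alpha>0$ depending only on $n$ and $Q$,
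\begin{equation}\label{eq:GG}
\int_{D_s}|\nabla v|^2\le Cs^{n-2+2\alpha}\int_{D_{1/2}}|\nabla v|^2\qquad(0<s<1/2).
\end{equation}
For $n=1$ this is trivial with $\alpha=1/2$. Put $\Exc(r)=r^{2-n}\int_{D_r}\bar e$.

\begin{lemma}[Decay]\label{lem:decay}
For every $Q$ there are $\vartheta\in(0,1/4)$ and $\Lambda\ge20$ with the following property. Let $A$ be $M$-flat, and let $r\ge\Lambda M$, $\Exc(r)\le r^2/\Lambda$ and $\mu\ge0$. Suppose that
\begin{equation}\label{eq:QM}
\int_U\bar e\le Q\int_UW(|\nabla w|)+Q\int_{U^{10M}\setminus U}\bar e+\mu r^n
\end{equation}
for all open $U\subset D_{r/2}$ and all admissible $w$. Then $\Exc(\vartheta r)\le\frac14\Exc(r)+\Lambda\mu r^2$.
\end{lemma}

\begin{proof}
Fix $\vartheta$, to be chosen below, and suppose that there is a counterexample for each $\Lambda=j\ge20$. Put $\sigma_j^2=\Exc_j(r_j)/r_j^2$. Since $\Exc_j(\vartheta r_j)\le\vartheta^{2-n}\Exc_j(r_j)$, we have $\sigma_j>0$. Moreover $\sigma_j$, $M_j/r_j$ and $\mu_j/\sigma_j^2$ all tend to zero. On $D_1$ define
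\[
v_j(y)=\frac{h_j(r_jy)-(h_j)_{D_{r_j}}}{\sigma_jr_j},\qquad
d\pi_j=\frac{\bar e_j(r_jy)}{\sigma_j^2}\,dy,\qquad W_j(s)=\frac{W(\sigma_js)}{\sigma_j^2}.
\]
The $\pi_j$ are probability measures with $\vartheta^{2-n}\pi_j(D_\vartheta)>1/4$. By Lemma \ref{lem:rigid}(b), $W_j(|\nabla v_j|)\,dy\le C\,d\pi_j$. Also $W(s)\le W_j(s)\le s^2/2$, with equality on the right for $s\le1/\sigma_j$.

Along a subsequence, $\pi_j\rightharpoonup\pi$, and $v_j\to v$ in $L^1$ and almost everywhere. By lower semicontinuity, $v\in H^1(D_1)$ and $|\nabla v|^2dy\le C\,d\pi$. Furthermore,
\begin{equation}\label{eq:strong}
\int_{D_1}W_j(|v_j-v|)\to0 .
\end{equation}
Indeed, \eqref{eq:poincare} holds uniformly for the $W_j$, and $W_j'(s)s'\le2W_j(s)+2W_j(s')$. Hence the functions $W_j(|v_j|)$ are bounded in $W^{1,1}(D_1)$, and so they are uniformly integrable. Since $W_j(|v_j-v|)\le4W_j(|v_j|)+2v^2$, Vitali's theorem gives \eqref{eq:strong}.

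Let $F\subset D_{1/2}$ be compact, and let $\varphi\in H^1$ be supported in $F$. Put $U=F^\delta$ with $\delta$ small, and choose $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ near $F$. Scale $w_j=v_j+\chi(v+\varphi-v_j)$ back to the original variables and truncate it at $\pm M_j$. The result is admissible, and truncation does not increase its gradient. On $F$ we have $\nabla w_j=\nabla(v+\varphi)$, while on $U\setminus F$,
\[
W_j(|\nabla w_j|)\le C|\nabla v|^2+C(1-\chi)W_j(|\nabla v_j|)+C_\chi W_j(|v-v_j|).
\]
Passing to the limit in \eqref{eq:QM} therefore gives
\[
\pi(F)\le C\int_F|\nabla(v+\varphi)|^2+C\pi(\overline U\setminus F).
\]
The last term vanishes as $\delta\to0$. Since $|\nabla v|^2dy\le C\,d\pi$, estimate \eqref{eq:GG} applies to $v$. Taking $\varphi=0$ and $F=\overline{D_\vartheta}$, we find $1/4\le\vartheta^{2-n}\pi(\overline{D_\vartheta})\le C\vartheta^{2\alpha}$. The constants $C$ and $\alpha$ do not depend on $\vartheta$, so a small $\vartheta$ gives a contradiction.
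\end{proof}

\subsection{The Linear Rate}

We now show that an error much larger than $\e$ can always be halved.

\begin{proposition}\label{prop:half}
Assume (D2). For every compact $K$ and $C_0>0$ there is $M_0$ such that the following holds for small $\e$. Let $A$ be an almost minimizer, let $x_0\in\Gamma\cap K$, and let $M_0\le M\le C_0\e^{-1/2}$. Suppose that every robustly misclassified point of $B(x_0,\e^{1/3})$ lies within $M\e$ of $\Gamma$. Then no point on the normal line at $x_0$, at distance between $M\e/2$ and $M\e$ from $x_0$, is robustly misclassified.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to flat sets.} Replace $A$ by $A_0$ at all points of $B(x_0,\e^{1/3}/2)$ farther than $(M+1)\e$ from $\Gamma$. No removed point lies in $(S_1)^\e$, and no added point lies in $(S_0)^\e$. By (A1) and (A2), both safe sets can only grow. The new set is thus an almost minimizer, and it suffices to prove the claim for it.

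Take $x_0$ as the origin, $\nabla g(x_0)$ as the vertical direction, and $\e$ as the unit of length. Locally $\Gamma\subset\{|t|\le C\e|x'|^2\}$. Put $R=C_1\e^{-1/2}$ and $R_*=R\log^2(1/\e)$, where $C_1\ge30C_0$ will be fixed in Step 4. For $R\le r\le R_*$, the part of $A$ in $D_{2r}\times(-R_*,R_*)$, extended by $H_0$, is $M_r$-flat with
\[
M_r=M+C(r/R)^2,\qquad 10M_r+10\le R .
\]
We define $e$, $\bar e$ and $h$ from this set. Their values in $D_{2r-5}$ do not change when $r$ increases.

\emph{Step 2: quasi-minimality.} On $D_{2r}\times\{|t|\le M_r+1\}$ we have
\[
f_0=f(x')+O(\e M_r),\qquad g=\e g_0t+O(\e^2r^2),
\]
where $f(x')=f_0(x',0)$ and the constant $g_0$ are comparable to $1$. Let $q(x')=\int|t|\one_{A\sd H_0}(x',t)\,dt$. Since $A\setminus S_1\subset G$, the vertical segment over $x'$ contributes
\[
(f(x')+o(1))\,e(x')+\e g_0\,q(x')+O\big(\e M(r/R)^4\big)
\]
to $\e^{-d}J(A)$ in \eqref{eq:J}, up to a term independent of $A$.

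Let $U\subset D_r$ be open and nonempty, and let $w$ be admissible. The same expansion holds for the competitor $\tilde A$ of Lemma \ref{lem:glue}. It has $\tilde q=w^2/2$ on $U^s$ and $\tilde q=q$ elsewhere, and its safe sets differ from those of $A$ only over $U^{s+1}$. We also have $h^2\le2\psi*q$ and $\int_U\bar e\le C\int_{U^s}e$. Hence $J(A)\le J(\tilde A)+\e^{d+2}$ implies
\begin{equation}\label{eq:main}
\int_U(\bar e+\e h^2)\le Q\int_U\big(W(|\nabla w|)+\e w^2\big)+Q\int_{U^{10M_r}\setminus U}(\bar e+\e h^2)+C\e M\Big(\frac rR\Big)^4|U^{10M_r}| .
\end{equation}
Here $Q$ does not depend on $C_0$ or $C_1$.

\emph{Step 3: the scale $R$.} We use Widman's hole-filling device. Let $\mathcal E_j=\int_{D_{jR}}(\bar e+\e h^2)$. In \eqref{eq:main}, take $r=(j+1)R$, $U=D_r$ and $w=\chi h$, where $\chi$ increases linearly in $|x'|$ from $0$ on $D_{jR}$ to $1$ outside $U$. Lemma \ref{lem:rigid}(b) gives $W(|\nabla w|)\le C(\bar e+\e h^2)$. Therefore
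\[
\mathcal E_j\le C(\mathcal E_{j+2}-\mathcal E_j)+Cj^{n+4}MR^{n-2}.
\]
It follows that $\mathcal E_j\le\beta\mathcal E_{j+2}+Cj^{n+4}MR^{n-2}$ for a fixed $\beta<1$. Iterate up to $j\asymp\log^2(1/\e)$, where trivially $\mathcal E_j\le\e^{-C}$. We obtain
\begin{equation}\label{eq:top}
\int_{D_R}(\bar e+\e h^2)\le CMR^{n-2}.
\end{equation}

\emph{Step 4: descent to the scale $M$.} For $M_0$ large we have $M_R\le2M$. By \eqref{eq:main} at the scale $R$, condition \eqref{eq:QM} holds for $20M_R\le r\le R$, with $M_R$ in place of $M$ and $\mu=C(M/R)^2$. Let $\vartheta,\Lambda$ be given by Lemma \ref{lem:decay} for this $Q$, and fix $C_1=2\Lambda C_0$. Put
\[
\lambda=M^{-1/(n+2)},\qquad r_0=\max(\lambda R,2\Lambda M)\le R,\qquad r_j=\vartheta^jr_0 .
\]
Let $N$ be the last index with $r_N\ge2\Lambda M$. By \eqref{eq:top}, both $\Exc(r_0)$ and the mean of $h^2$ on $D_{r_0}$ are at most $C\lambda^{-n}M=C\lambda^2M^2$.

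If $N\ge1$, then $r_0=\lambda R$, so $\mu r_j^2\le C16^{-j}\lambda^2M^2$. Lemma \ref{lem:decay} and induction give
\[
\Exc(r_j)\le C4^{-j}\lambda^2M^2\qquad(0\le j\le N).
\]
The requirement $\Exc(r_j)\le r_j^2/\Lambda$ holds at every step once $M_0$ is large.

By Lemma \ref{lem:rigid}(b) and the $L^1$ Poincar\'e inequality, the mean oscillation of $h$ on $D_{r_j}$ is at most $C(\Exc(r_j)^{1/2}+\Exc(r_j)/r_j)\le C2^{-j}\lambda M$. Sum over $j$ and use $r_N\asymp M$. This gives
\[
\int_{D_{r_N}}|h|\le C\lambda M^{d},\qquad \int_{D_{r_N}}\bar e\le C\lambda^2M^{d-1}.
\]

\emph{Step 5: conclusion.} For the flat set, Lemma \ref{lem:rigid}(c) gives
\[
|(A\sd H_0)\cap Z_2(x')|\le C\big(|h(x')|+1+M\bar e(x')\big).
\]
Integrating over $D_{r_N}$, we find $|(A\sd H_0)\cap Z_M|\le C\lambda M^d$.

Suppose that $(0,t)$ is robustly misclassified and $M/2\le|t|\le M$. Since $\e M^2\le C_0^2$, the ball of radius $M/4$ about this point misses both $\Gamma$ and $\partial H_0$ when $M_0$ is large. By Lemma \ref{lem:density}, with the labels exchanged if $t<0$, it meets $A\sd H_0$ in measure at least $cM^d$. Thus $c\le C\lambda$, which fails for $M_0$ large.
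\end{proof}

\begin{theorem}\label{thm:patp}
Under (D2) and Assumption \ref{ass:kernel}, every almost minimizer of (PATP) satisfies $\Sigma_K(A)\le C\e$. Every minimizer satisfies $\Delta_K(A)\le C\e$.
\end{theorem}

\begin{proof}
Let $N=\lceil\log_2(1/\e)\rceil$ and $K_j=\{\dist(\cdot,K)\le1-j/N\}$. Corollary \ref{cor:sqrt} gives $\Sigma_{K_0}\le C_0\sqrt\e$. A robustly misclassified point of $K_{j+1}$ lies on the normal line through its nearest point $x_0\in\Gamma$, and $B(x_0,\e^{1/3})\subset K_j$. Proposition \ref{prop:half}, applied on $K_0$, therefore gives
\[
\Sigma_{K_{j+1}}\le\max\big(M_0\e,\tfrac12\Sigma_{K_j}\big).
\]
After $N$ steps, $\Sigma_K\le M_0\e$. Corollary \ref{cor:safe} gives the second statement.
\end{proof}

\begin{remark}[Other thresholds]
For $p=0$ the safe sets are $2\e$ apart. Lemma \ref{lem:ball} and the upper bound in Theorem \ref{thm:atp} then hold up to null sets, so minimizers again have error $O(\e)$. If $p>1/2$, $\xi$ is radial and $\Gamma$ is compact, then $A_0$ has $G=\emptyset$ for small $\e$. In that case every minimizer equals $A_0$ almost everywhere.
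\end{remark}

\section{Conclusion}

The linear rate conjectured in \cite{MM} fails for general deterministic attacks, where the optimal rate is $\sqrt{\e\log(1/\e)}$. For worst-case attacks and smooth data, it holds exactly when the dual norm has a quadratic modulus of smoothness. It holds for probabilistic attacks under (D2) and Assumption \ref{ass:kernel}.

Some questions about (PATP) remain open. We have not determined the optimal rate for $p=1/2$, for $p>1/2$ with noncompact $\Gamma$, or for kernels outside Assumption \ref{ass:kernel}. There we only have Theorem \ref{thm:general} and, for $p<1/2$, Corollary \ref{cor:sqrt}. We do not address the existence of exact minimizers. Finally, the attack in Theorem \ref{thm:horn} is not translation invariant, and we do not know whether invariance removes the logarithm.

\section{Appendix: Proof of Lemma \ref{lem:rigid}}

Let $m(s)=\int\xi(z',s)\,dz'$, so that $\Phi'=2m$. The function $m$ is bounded, and on $[0,1)$ it is positive and locally Lipschitz. For $x^\pm=(y',a\pm s)$, the difference $\xi(z-x^-)-\xi(z-x^+)$ is nonnegative on $H_a$ and nonpositive elsewhere. Hence
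\begin{equation}\label{eq:NP}
u(x^-)-u(x^+)=\Phi(s)-\int_{A\sd H_a}|\xi(z-x^-)-\xi(z-x^+)|\,dz .
\end{equation}
This is the Neyman--Pearson argument used in randomized smoothing \cite{CRK}, with the remainder kept. By rotation, $|u(x)-u(y)|\le\Phi(|x-y|/2)$. So $u$ is Lipschitz, and the sets $\{u\ge1-p\}$ and $\{u\le p\}$ are at least $2\tau$ apart.

On the vertical line over $y'$, let $t_-(y')$ be the largest $t$ with $u\ge1-p$. Let $t_+(y')$ be the smallest $t>t_-$ with $u\le p$. The interval between them lies in $G$, so
\begin{equation}\label{eq:gap}
2\tau\le t_+-t_-\le2\tau+e .
\end{equation}
In particular $e\ge0$. We take $x'=0$ from now on.

\subsection{Proof of (a)}

Translate so that $a=0$, and put $I=I_A(0,0)$. Then $|(A\sd H_0)\cap Z_2|\le C(\sqrt I+I)$. Since
\[
G\subset\{|t|\le1\}\cup(A\sd H_0)\cup\{\xi*\one_{A\sd H_0}>p\},
\]
we have $|G\cap Z_1|\le C(1+I)$. We may therefore assume that $I$ is small.

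In $Z_1$, the function $u$ is within $C\sqrt I$ of $\xi*\one_{H_0}$. Let $G'=\{p<u<1-p\}$. The set $(G\setminus G')\cap Z_1$ lies in $(A\sd H_0)\cap\{|t|>\tau/2\}$, so it has measure at most $CI$.

For $y'\in D_1$, let $a'\pm s$ be the supremum and infimum of $G'$ on the line over $y'$. Then $|a'|+|s-\tau|\le C\sqrt I$, and the values of $u$ at these two points differ by at most $\Phi(\tau)$. Put
\[
k(z',\sigma)=\xi(z',(\tau-\sigma)_+)-\xi(z',\tau+\sigma),\qquad
Y=Z_2\cap\big((A\sd H_0)\cup\{|t|\le C\sqrt I\}\big).
\]
By \eqref{eq:NP} and the monotonicity of $\xi$,
\[
s-\tau\le C\int_Yk\big(z'-y',|t|+C\sqrt I\big)\,dz'\,dt .
\]
Now $\int k(z',\sigma)\,dz'=m((\tau-\sigma)_+)-m(\tau+\sigma)\le C\min(\sigma,1)$. Integrating in $y'$ gives $\int_{D_1}(s-\tau)\le CI+C\sqrt I\,|Y|\le CI$. This proves (a).

\subsection{Proof of (b) and (c)}

Write $\bar e=\bar e(0)$.

\emph{Step 1: the transition height is nearly constant.} We claim that
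\begin{equation}\label{eq:two}
\min\big(|t_-(y')-t_-(z')|,2\tau\big)\le e(y')+e(z')+|y'-z'|^2/(2\tau).
\end{equation}
We may assume $t_-(y')>t_-(z')$ and $|y'-z'|<2\tau$. Put $\ell=(4\tau^2-|y'-z'|^2)^{1/2}$. By separation, over $z'$ the set $G$ contains both $(t_-(z'),t_-(z')+2\tau)$ and $(t_-(y'),t_-(y')+\ell)$. The left side of \eqref{eq:two} is thus at most $e(z')+2\tau-\ell$, which proves the claim.

For $y',z'\in D_3$, let $\mu$ be the mean of $e$ on the segment joining them. Apply \eqref{eq:two} along the chain from $y'$ to $z'$ through the points $y'+\frac{j+\sigma}N(z'-y')$, $0\le j<N$. Average over $\sigma\in(0,1)$. This bounds the left side of \eqref{eq:two} by $e(y')+e(z')+2N\mu+C/N$. That side is also at most $2$, so optimizing in $N$ bounds its square by $C(e(y')+e(z')+\mu)$.

Integrate over $D_3\times D_3$, choose a suitable $z'$, and put $a=t_-(z')+\tau$. Then $|a|\le M+2$ and
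\begin{equation}\label{eq:delta}
\int_{D_3}\delta^2\le C\bar e,\qquad\text{where}\quad\delta=\min\big(1,|t_-+\tau-a|+e\big).
\end{equation}
In Steps 2 and 3, we translate vertically so that $a=0$.

\emph{Step 2: the region $|t|\le1$.} Consider the wedge
\[
\mathcal N=\big\{(z',t):|t|\le1,\ \big||z'|^2+t^2+\tau^2-1\big|<\tau|t|\big\}\subset Z_1 .
\]
Its slice at height $t$ has measure comparable to $|t|$, because $1-\tau^2-t^2+\tau|t|\ge\tau(1-\tau)$.

Fix $y'$ with $\delta(y')<1$. Let $x^\pm=(y',t_\pm)$ and $a'=(t_-+t_+)/2$, and note that $|t_\pm\mp\tau|\le\delta$. By \eqref{eq:NP}, \eqref{eq:gap} and the lower bound on $\xi$,
\[
\big|(A\sd H_{a'})\cap\big(B(x^-,1)\sd B(x^+,1)\big)\big|\le Ce(y').
\]
On $\mathcal N$, the two numbers $|z'|^2+(t\pm\tau)^2-1$ have opposite signs and modulus greater than $\tau|t|$. So a point of $\mathcal N+(y',0)$ with $|t|>C\delta$ lies in exactly one of the two balls, and it does not lie in $H_0\sd H_{a'}$. The rest of the wedge has measure at most $C\delta^2$. Thus
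\[
|(A\sd H_0)\cap(\mathcal N+(y',0))|\le C\big(e(y')+\delta(y')^2\big).
\]
This is also trivially true when $\delta(y')=1$. Integrating over $y'\in D_3$ gives
\begin{equation}\label{eq:near}
\int_{(A\sd H_0)\cap Z_2\cap\{|t|\le1\}}|t|\le C\bar e,
\qquad\text{and hence}\qquad
|(A\sd H_0)\cap Z_2\cap\{|t|\le1\}|\le C\sqrt{\bar e}.
\end{equation}

\emph{Step 3: the region $|t|>1$.} Call $y'\in D_3$ good if $\delta(y')<\min(\tau,1-\tau)$. By \eqref{eq:delta}, the other points have measure at most $C\bar e$. Over each of them, $G$ has length $2\tau+e$ and $A\sd H_0$ has length at most $CM$.

Over a good point we have $(t_-,t_+)\subset(-1,1)$, so $G\cap\{|t|>1\}$ has length at most $e$. On this line $u<1-p$ above $t_-$. Also $u>p$ below $t_-$, since a second transition would force $e\ge2\tau$. Hence $(A\sd H_0)\cap\{|t|>1\}\subset G$ on this line. Altogether,
\begin{equation}\label{eq:far}
|G\cap Z_2\cap\{|t|>1\}|\le C\bar e,\qquad
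|(A\sd H_0)\cap Z_2\cap\{|t|>1\}|\le CM\bar e .
\end{equation}

\emph{Step 4: the height.} Every cell $P=D_1\times(s,s+1)$ satisfies
\[
\min(|P\cap A|,|P\setminus A|)\le C|G\cap P| .
\]
This is clear if $P$ misses $S_0$ or $S_1$. Otherwise $u=1/2$ at some point of $P$, and a ball of fixed radius about that point lies in $G$.

We have $\nabla h(0)=\int\nabla\psi(-z')(\one_A-\one_{H_a})\,dz$. Since $\int\nabla\psi=0$, each cell $P\subset\{|t-a|>1\}$ contributes at most $C|G\cap P|$. By \eqref{eq:near} and \eqref{eq:far}, it follows that $|\nabla h(0)|\le C(\sqrt{\bar e}+\bar e)$. This is (b).

The same two estimates give $I_A(0,a)\le CM\bar e$ and $|h(0)-a|\le C(\sqrt{\bar e}+M\bar e)$. Splitting the integral at $|t-h(0)|=2|h(0)-a|$, we conclude that
\[
I_A(0,h(0))\le2I_A(0,a)+CW(|h(0)-a|)\le CM\bar e .
\]
This is (c).\qed

\end{document}
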